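\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tab}{\operatorname{Tab}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Put}{\operatorname{Put}}
\newcommand{\Skip}{\operatorname{Skip}}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{abstract}
Hamaker and Young proved that the Little map computes the Edelman-Greene recording tableau of a reduced word.
We remove the hypothesis that the word is reduced.
We extend the Little map to all words, following Lascoux's transition tree for stable Grothendieck polynomials, and prove that it computes the set-valued recording tableau of Hecke insertion.
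The path taken through the tree is equivalent to the insertion tableau, and two words are connected by our bumps exactly when their recording tableaux agree.
We also prove that the stronger statement for reduced words, invariance under bumps at every transition, has no such extension, either for Hecke insertion or for any other recording tableau.
\end{abstract}

\title{Relating Hecke insertion to a Little map on all words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:introduction}

\subsection{Preliminaries}
\label{ssec:preliminaries}

This paper compares two ways of turning an arbitrary word into a set-valued tableau.
The first is the Hecke insertion of Buch, Kresch, Shimozono, Tamvakis and Yong~\cite{BKSTY}.
The second, defined here, extends the bijection of Little~\cite{Little} beyond reduced words.

A \emph{word} is a finite sequence $w=w_1\dots w_n$ of integers, and a \emph{descent} of $w$ is an index $t$ with $w_t>w_{t+1}$.
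A \emph{permutation} is a bijection of $\Z$ moving finitely many points, and $\ell(\sigma)$ is its number of inversions.
The \emph{wiring diagram} of $w$ has one wire for each integer.
Wire $j$ starts in position $j$, and positions increase downward.
The letters are read from left to right, and the letter $x$ acts on the wires in positions $x$ and $x+1$.
If the upper wire has the smaller label, the two are exchanged and the letter is a \emph{crossing}.
Otherwise nothing moves and the letter is a \emph{bounce}.
The \emph{Demazure product} $\delta(w)$ sends each position to the label of the wire that ends there.
A word is reduced when it has no bounces.
We write $\cH(\sigma)$ for the set of words with product $\sigma$, and $\cH(U)$ for the set of words with product in a set $U$.

The stable Grothendieck polynomial of Fomin and Kirillov~\cite{FK} is
\[
G_\sigma=\sum_{w_1\dots w_n\in\cH(\sigma)}(-1)^{n-\ell(\sigma)}\sum X_{i_1}\cdots X_{i_n},
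\]
where the inner sum runs over $1\le i_1\le\dots\le i_n$ with $i_t=i_{t+1}$ allowed only at descents of $w$.
Its lowest degree part is a Stanley symmetric function.
There are two classical ways to expand $G_\sigma$ in the functions $G_\lambda$, which Buch~\cite{Buch} showed are generating functions for set-valued tableaux.
Hecke insertion, which generalizes Edelman-Greene insertion~\cite{EG}, sends a word $w$ to an increasing tableau $P(w)$ and a set-valued tableau $Q(w)$.
Lascoux's transition formula~\cite{Lascoux}, which generalizes that of Lascoux and Sch\"utzenberger~\cite{LS}, writes
\begin{equation}
\label{eq:transition}
G_\sigma=\sum_{\tau}(-1)^{\ell(\tau)-\ell(\sigma)}G_\tau,
\end{equation}
summed over certain \emph{children} $\tau$ of $\sigma$.
Iterating produces a tree, each leaf of which contributes a single $G_\lambda$.

For reduced words, Little realized each transition by a bijection, now called a Little bump.
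Following a reduced word down the tree gives a standard Young tableau $\LS(w)$.
Hamaker and Young~\cite{HY} proved that this is the Edelman-Greene recording tableau of $w$.

\subsection{Results}
\label{ssec:results}

In Section~\ref{ssec:bump} we define a \emph{bump} $\beta$ on all nonempty words.
The definition uses only the wiring diagram.
Applying $\beta$ until the word is Grassmannian, and then recording which wires meet at each letter, gives a set-valued tableau $\LS(w)$.
We again call this procedure the \emph{Little map}.

\begin{theorem}
\label{thm:main}
For every word $w$, reduced or not, the Little map terminates and
\[
Q(w)=\LS(w).
\]
Moreover, $P(w)=P(w')$ if and only if the Little map takes $w$ and $w'$ through the same sequence of permutations.
\end{theorem}

The next result justifies the terminology.
It also gives a bijective proof of~\eqref{eq:transition}.

\begin{theorem}
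\label{thm:bump}
Let $\sigma$ be a permutation other than the identity.
Then $\beta$ is a bijection from $\cH(\sigma)$ to the set of words whose product is a child of $\sigma$.
It preserves descents and increases each letter by $0$ or $1$.
On reduced words it is a Little bump.
\end{theorem}

The proof in~\cite{HY} rests on the fact that Coxeter-Knuth moves generate the fibers of $P$.
This tool is unavailable here, since $K$-Knuth moves need not preserve the Hecke insertion tableau or even its shape~\cite{BS,PP}.
We show instead that $\beta$ adds $1$ to a rectangular block of $P(w)$, and that this operation is compatible with the insertion of one more letter.
The argument does not use the reduced case.

Lam~\cite{Lam} conjectured, and Hamaker and Young proved, that two reduced words are connected by Little bumps exactly when they have the same recording tableau.
For arbitrary words, the single operator $\beta$ is enough.

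\begin{theorem}
\label{thm:lam}
Two nonempty words satisfy $Q(w)=Q(w')$ if and only if $\beta^e(w)=\beta^f(w')$ for some $e,f\ge 0$.
\end{theorem}

Reduced words admit more bumps than the Little map uses.
To each permutation $v$ and position $r$ there are associated two sets $U^-(v,r)$ and $U^+(v,r)$, recalled in Section~\ref{ssec:transitions}.
They index the two sides of a general transition identity, the stable form of Lenart's $K$-theoretic Monk formula~\cite{Lenart}.
Little bumps match the words of length $\ell(v)+1$ on the two sides, and by~\cite{HY} all of them preserve $Q$.
It is natural to hope that they extend to longer words with the same property.
We show that they do not.

\begin{theorem}
\label{thm:impossible}
\leavevmode
\begin{enumerate}
\item[(a)] For every $N$ there are $v$ and $r$ such that any $Q$-preserving bijection from $\cH(U^-(v,r))$ to $\cH(U^+(v,r))$ changes some letter by more than $N$.
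\item[(b)] Suppose bijections $B_{v,r}\colon\cH(U^-(v,r))\to\cH(U^+(v,r))$ are given for all $v$ and $r$. Suppose they preserve descents, increase each letter by $0$ or $1$, and ignore distant letters. Then no function on words is both invariant under every $B_{v,r}$ and equal to $Q$ on Grassmannian words.
\end{enumerate}
\end{theorem}

The condition on distant letters is made precise in Section~\ref{ssec:impossible}.
Little bumps on reduced words have all three properties listed in (b).

\subsection{Related work}
\label{ssec:related}

Little bumps have been defined for affine permutations by Lam and Shimozono~\cite{LamShim}, for signed permutations by Billey, Hamaker, Roberts and Young~\cite{BHRY}, and for involutions by Hamaker, Marberg and Pawlowski~\cite{HMP}.
Invariance of the appropriate recording tableau is proved in~\cite{BHRY} for signed permutations and by Marberg~\cite{Marberg} for involutions.
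Fan, Guo and Sun~\cite{FGS} used the theorem of Hamaker and Young to match reduced word tableaux with the leaves of a modified transition tree.
The second assertion of Theorem~\ref{thm:main} is a statement of the same kind.
See also Gregory and Hamaker~\cite{GH}.
All of these results concern words of minimal length.

In the non-reduced setting, Weigandt~\cite{Weigandt} showed that bumpless pipe dreams are compatible with transition, and gave a shape-preserving bijection between Hecke bumpless pipe dreams and decreasing tableaux.
That bijection concerns the insertion tableau.
We know of no earlier result that obtains the Hecke recording tableau from transition.

\subsection{Structure of the paper}

Section~\ref{sec:two maps} defines Hecke insertion, transitions and the bump $\beta$.
Section~\ref{sec:action} determines what $\beta$ does to the pair $(P(w),Q(w))$.
The four theorems are proved in Section~\ref{sec:proofs}.

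\section{Two maps}
\label{sec:two maps}

\subsection{Hecke insertion}
\label{ssec:hecke}

An \emph{increasing tableau} is a filling of a Young diagram by integers that increase strictly along rows and down columns.
We write $T(b,c)$ for the entry in row $b$ and column $c$, and set $T(b,c)=\infty$ if that box is not in $T$.
When a tableau is written on one line, slashes separate its rows.
A \emph{standard set-valued tableau} distributes $1,\dots,n$ among the boxes of a Young diagram, leaving none empty, so that every number in a box is less than every number in the box to its right and in the box below it.

To insert $z$ into row $b$ of an increasing tableau $T$, let $c$ be least with $T(b,c)>z$, and set $y=T(b,c)$.
Then perform one of two steps.
\begin{enumerate}
\item If $z$ exceeds the entries immediately to the left of and above $(b,c)$, write $z$ in box $(b,c)$. The first condition is void if $c=1$, and the second if $b=1$. We call this step $\Put(b,c,z)$.
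\item Otherwise leave $T$ unchanged. We call this step $\Skip(b,c)$.
\end{enumerate}
If $y<\infty$, continue by inserting $y$ into row $b+1$.
If $y=\infty$, stop.
The \emph{terminal box} is then $(b,c)$ after a $\Put$, and the lowest box of column $c-1$ after a $\Skip$.

Starting from the empty tableau, insert $w_1,\dots,w_n$ in turn into the first row.
The result is $P(w)$, and $Q(w)$ has $t$ in the terminal box of the $t$th insertion.
This is the transpose of the algorithm in~\cite{BKSTY}, and on reduced words it is Edelman-Greene insertion.
The \emph{column word} of $T$ lists the columns from left to right, each from bottom to top.
We write $\delta(T)$ for its product, which is also the product of the row reading word.
We use the following results of~\cite[Section 3]{BKSTY}.
\begin{enumerate}
\item[(H1)] The map $w\mapsto(P(w),Q(w))$ is a bijection from words to pairs consisting of an increasing tableau and a standard set-valued tableau of the same shape.
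\item[(H2)] $\delta(P(w))=\delta(w)$.
\item[(H3)] $t$ is a descent of $w$ if and only if $t+1$ is in a strictly lower row of $Q(w)$ than $t$.
\end{enumerate}

\subsection{Grassmannian words}
\label{ssec:grassmannian}

An integer $k$ is a \emph{recoil} of $w$, or of $\delta(w)$, if wire $k+1$ ends above wire $k$.
Once $k$ is fixed, we call the wires with labels at most $k$ \emph{low} and the others \emph{high}.
We always write $q=k+1$ for the smallest high wire.

A word is \emph{Grassmannian} if it has at most one recoil.
Suppose that $k$ is the only recoil of $w$.
The low wires end in increasing order, and so do the high wires.
Since crossings are never undone, every letter acts on one low wire and one high wire.
If $w_t$ acts on wires $k+1-b$ and $k+j$, place $t$ in box $(b,j)$.
Call the result $\Tab(w)$.
This is the correspondence used by Buch in the proof of~\cite[Theorem 3.1]{Buch}.
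The empty word has the empty tableau.

\subsection{Transitions}
\label{ssec:transitions}

Let $v$ be a permutation and $r$ a position.
Call a position $c>r$ \emph{visible} if $v(c)>v(r)$ and no position between $r$ and $c$ carries a value between $v(r)$ and $v(c)$.
Given visible positions $c_1<\dots<c_e$ with $e\ge1$, replace the entries
\[
v(r),v(c_1),\dots,v(c_e)\qquad\text{by}\qquad v(c_1),\dots,v(c_e),v(r).
\]
The resulting permutation has length $\ell(v)+e$.
Let $U^+(v,r)$ be the set of all permutations obtained in this way.
Define $U^-(v,r)$ in the same manner with the order of $\Z$ reversed, on both positions and values.

Let $\sigma$ have first (that is, smallest) recoil $k$.
Its low wires are in increasing order, and at least one of them is below $q$.
Let $s$ be the first low wire below $q$, and let $r$ be the position of $s$.
Let $v$ be obtained from $\sigma$ by exchanging the values $q$ and $s$.
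Only wires larger than $q$ lie between these two, so $\ell(v)=\ell(\sigma)-1$ and $U^-(v,r)=\{\sigma\}$.
The \emph{children} of $\sigma$ are the elements of $U^+(v,r)$.
The \emph{transition tree} of $\sigma$ is formed by taking children repeatedly, stopping at permutations with a single recoil.

We will need a way to recognize elements of $U^+(v,r)$.
For a sequence $u=(u_0,u_1,\dots)$ of distinct integers, define
\[
D(u)=(d_1,d_2,\dots),\qquad d_j=\max\bigl(u_j,\min(u_0,\dots,u_{j-1})\bigr).
\]

\begin{lemma}
\label{lem:D}
\leavevmode
\begin{enumerate}
\item[(a)] Given any $v$ and $r$, let $r=r_0<r_1<\cdots$ be the positions $c\ge r$ with $v(c)\ge v(r)$. Then $\tau\in U^+(v,r)$ if and only if $\tau$ agrees with $v$ at all other positions, $\tau(r)\ne v(r)$, and
\[
D(\tau(r_0),\tau(r_1),\dots)=(v(r_1),v(r_2),\dots).
\]
In particular, $v$ is determined by $\tau$, $r$ and $v(r)$.
\item[(b)] Exchanging $u_0$ and $u_1$ does not change $D(u)$. For $j\ge1$, the effect on $D(u)$ of sorting $u_j,u_{j+1}$ into decreasing order is to sort $d_j,d_{j+1}$ into decreasing order.
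\end{enumerate}
\end{lemma}

\begin{proof}
The map $D$ moves each left-to-right minimum into the place of the next one, discards the last, and fixes the other terms.
If $\tau$ comes from $c_1<\dots<c_e$, visibility shows that the left-to-right minima of $\tau(r_0),\tau(r_1),\dots$ occur exactly at $r,c_1,\dots,c_e$.
So $\tau$ satisfies the conditions in (a).
Conversely, if $\tau$ satisfies them, the positions of the minima after the first are visible in $v$, and they produce $\tau$.

The first claim of (b) is immediate from the formula.
For the second, $d_j$ and $d_{j+1}$ are the two largest of $u_j$, $u_{j+1}$ and $\min(u_0,\dots,u_{j-1})$.
They are in decreasing order when $u_j>u_{j+1}$.
All other terms of $D(u)$ are symmetric in $u_j$ and $u_{j+1}$.
\end{proof}

\subsection{Bumps and the Little map}
\label{ssec:bump}

We define $\beta$ by recursion on the length of the word.

\begin{definition}
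\label{def:bump}
Let $w=px$ be a word with last letter $x$ and first recoil $k$.
Let $s$ be the first low wire below $q$ at the end of $w$, and let $r$ be its final position.
For a word $g$ shorter than $w$, set
\[
g^*=\begin{cases}\beta(g)&\text{if the wire directly below $q$ at the end of $g$ is low,}\\ g&\text{otherwise.}\end{cases}
\]
Let $\tilde p=\beta(p)$ if $q$ and $s$ cross within $p$, and $\tilde p=p$ otherwise.
\begin{enumerate}
\item[(B1)] If $x\ne r-1$, then $\beta(w)=\tilde p\,x$.
\item[(B2)] If $x=r-1$ is a bounce in $w$, then $\beta(w)=\tilde p\,(x+1)$.
\item[(B3)] If $x=r-1$ is a crossing in $w$, then
\[
\beta(w)=\begin{cases}\tilde p^{\,*}(x+1)&\text{if $q$ is in position $r$ at the end of $\tilde p$,}\\ \tilde p\,x&\text{otherwise.}\end{cases}
\]
\end{enumerate}
The \emph{Little map} is $\LS(w)=\Tab(\beta^e(w))$, where $e\ge0$ is least such that $\beta^e(w)$ is Grassmannian.
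\end{definition}

Unwinding the recursion, we raise the crossing of $q$ and $s$ and then follow the original wire $s$ to the right.
We raise each bounce on $s$, and each crossing on $s$ that would now make $q$ meet a high wire it has already crossed.
Whenever a raised crossing would make $q$ meet a low wire again, we go back and bump the earlier crossing of those two wires.
Figure~\ref{fig:example} gives an example.

\begin{figure}[ht]
\caption{The Little map for $w=214323132$. Bold letters are raised by the next bump. All six words have the recording tableau shown, which is $\Tab$ of the last one.\label{fig:example}}
\[
\begin{array}{c|c|c|c}
\text{word}&\delta&k&P\\ \hline
2\,1\,4\,3\,2\,\mathbf{3}\,1\,\mathbf{3}\,2&53214&1&123/23/3/4\\
\mathbf{2}\,\mathbf{1}\,4\,3\,2\,4\,1\,4\,\mathbf{2}&53142&2&124/23/3/4\\
3\,2\,4\,3\,2\,\mathbf{4}\,1\,\mathbf{4}\,3&51432&2&134/24/3/4\\
\mathbf{3}\,\mathbf{2}\,\mathbf{4}\,\mathbf{3}\,2\,5\,1\,5\,\mathbf{3}&514263&3&135/24/3/4\\
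4\,3\,5\,4\,2\,\mathbf{5}\,1\,\mathbf{5}\,4&512643&3&145/25/3/4\\
4\,3\,5\,4\,2\,6\,1\,6\,4&5126374&4&146/25/3/4
\end{array}
\qquad\quad
\begin{array}{|c|c|c|}
\hline
1&3&6,8\\ \hline
2&4,9\\ \cline{1-2}
5\\ \cline{1-1}
7\\ \cline{1-1}
\end{array}
\]
\end{figure}

Our conventions mirror those of~\cite{Little,HY}, where letters are lowered and the bump is taken at the last descent of the permutation.
One passes between the two by reversing words, negating letters and transposing tableaux.
In Little's conventions, Theorem~\ref{thm:main} therefore refers to Hecke column insertion from right to left into decreasing tableaux.
For reduced words the choice of tree does not affect $\LS$, by~\cite{HY}.
For general words the insertion must be paired with the correct tree, as the example in Section~\ref{ssec:impossible} will show.

\section{The action of a bump on tableaux}
\label{sec:action}

Throughout this section $k$ is fixed and $q=k+1$.

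\subsection{Tame tableaux}
\label{ssec:tame}

A word is \emph{tame} if none of its letters acts on two low wires, or equivalently if it has no recoil less than $k$.
This depends only on its product.
An increasing tableau is tame if its column word is.
By (H2), $w$ is tame if and only if $P(w)$ is.

For a tame word or tableau, let $h_1<h_2<\cdots$ be the final positions of the high wires.
The number of low wires below the $j$th of them is
\[
m_j=k+j-h_j,
\]
so $m_1\ge m_2\ge\cdots$.
The \emph{index} is the number $i$ such that $q$ ends in position $h_i$.

\begin{lemma}
\label{lem:tame}
An increasing tableau $P$ is tame if and only if, for each $j$, the entries less than $k+j$ in column $j$ form a possibly empty interval ending at $k+j-1$.
In this case the following hold.
\begin{enumerate}
\item[(a)] Those entries are the $m_j$ numbers $h_j,\dots,k+j-1$. We call them \emph{bound}, and the other entries of the column \emph{free}.
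\item[(b)] Let $F_j$ be the word obtained by reading the free entries of column $j$ upward and subtracting $k$ from each. The wire ending in position $h_j$ is $k+\pi(j)$, where $\pi=\delta(F_1F_2\cdots)$.
\item[(c)] The index is the least $j$ such that column $j$ does not contain $k+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We read the column word one column at a time.
Suppose that no letter in the first $j-1$ columns has acted on two low wires.
Suppose also that the $j$th and later high wires now occupy positions $k+j,k+j+1,\dots$, and that the $(j-1)$st occupies a position $h$ smaller than every unread letter.
For $j=1$ this holds with $h=-\infty$.

The positions strictly between $h$ and $k+j$ hold low wires.
Column $j$ is read in decreasing order.
An entry $k+c$ with $c\ge j$ acts on the $c$th and $(c+1)$st high wires.
The remaining entries lie strictly between $h$ and $k+j$.
They avoid acting on two low wires exactly when they are $k+j-1,k+j-2,\dots$ with no gap.
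They then carry the $j$th high wire up to the position given by the top entry of the column.
If there are no such entries, that wire stays in position $k+j$.
Either way its position is smaller than every entry of the later columns, so it never moves again and the induction continues.
This proves the criterion, (a) and (b).

For (c), note that $F_j$ is decreasing and its letters are at least $j$.
Suppose wire $1$ is in position $j$ after $F_1\cdots F_{j-1}$.
If $F_j$ contains $j$, it moves this wire to position $j+1$.
Otherwise the wire stays in position $j$ until the end.
\end{proof}

Let $P$ be tame with index $i$, and put $a=m_i$.
For $c<i$, column $c$ contains $k+c$ in row $m_c+1\ge a+1$.
Column $i$ does not contain $k+i$, and rows increase.
Hence
\begin{equation}
\label{eq:row}
P(a+1,c)\le k+c\ \text{ for } c<i,\qquad P(a+1,c)>k+c\ \text{ for } c\ge i.
\end{equation}

Now suppose $a\ge1$, which says that $k$ is the first recoil of $\delta(P)$.
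Let $l$ be the last column with $m_l=a$.
The positions $h_i,\dots,h_l$ are consecutive, and the first low wire below $q$ is in position $h_l+1$.

\begin{definition}
The \emph{rectangle} $R$ of $P$ consists of the boxes in rows $1,\dots,a$ and columns $i,\dots,l$.
Let $\wh P$ be obtained from $P$ by adding $1$ to every entry in $R$.
\end{definition}

The rectangle depends only on $\delta(P)$.
We put a hat on quantities attached to $\wh P$.

\begin{lemma}
\label{lem:hat}
The tableau $\wh P$ is increasing and tame, and its index exceeds $l$.
For $i\le j\le l$ we have $\wh m_j=a-1$, $\wh h_j=h_j+1$ and $\wh P(a,j)=k+j$.
The other $m_j$ and $h_j$ are unchanged.
\end{lemma}

\begin{proof}
Columns increase by~\eqref{eq:row}.
Since $h_{l+1}\ge h_l+2$, for $b\le a$ we have
\[
\wh P(b,l)=h_l+b<h_{l+1}+b-1\le P(b,l+1),
\]
so rows increase.
The rest follows from Lemma~\ref{lem:tame}.
\end{proof}

\subsection{Insertion into a tame tableau}
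\label{ssec:tame insertion}

Let $P$ be tame.
A letter $x$ has \emph{type $M_j$} for $P$ if $x=h_j-1$ and position $x$ holds a low wire in $\delta(P)$.
The latter condition means that $j=1$ or $m_{j-1}>m_j$.
The letter has \emph{type $S_j$} if $x=h_j$.
Every letter that does not act on two low wires has exactly one type.
A letter of type $M_j$ increases $m_j$ by one, and a letter of type $S_j$ changes none of the $m_c$.

\begin{lemma}
\label{lem:insert}
The insertion of $x$ into a tame tableau $P$ begins as follows.
\begin{enumerate}
\item[(a)] If $x$ has type $M_j$, it lowers each bound entry of column $j$ by one and then performs $\Put(m_j+1,j,k+j-1)$.
\item[(b)] If $x$ has type $S_j$, it leaves the first $d=m_{j+1}$ rows unchanged. If $m_j=d$, it then inserts $k+j$ into row $d+1$. If $m_j>d$, or if column $j$ contains $k+j$, its step in row $d+1$ is $\Skip(d+1,j+1)$.
\end{enumerate}
\end{lemma}

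\begin{proof}
(a) By induction on $b\le m_j+1$, the value inserted into row $b$ is $h_j+b-2$.
It is less than $P(b,j)$.
It exceeds the bound entry $h_{j-1}+b-1$ on the left, and the value just written above.
So it is written in box $(b,j)$.

(b) We claim that the step in each row $b\le\min(m_j,d+1)$ is $\Skip(b,j+1)$.
For $b=1$ this holds because $x=P(1,j)$.
For larger $b$, the value inserted is
\[
P(b-1,j+1)=h_{j+1}+b-2\ge h_j+b-1=P(b,j).
\]
So column $j+1$ is selected, and the entry above prevents a $\Put$.
This settles the case $m_j>d$.
If $m_j=d$, the value reaching row $d+1$ is $x$ when $d=0$ and $P(d,j+1)$ when $d>0$, and both equal $k+j$.
If in addition column $j$ contains $k+j$, that entry is in box $(d+1,j)$, so the next step is $\Skip(d+1,j+1)$.
\end{proof}

\subsection{Bumps and Hecke insertion}
\label{ssec:key}

Everything else in the paper rests on the following statement.

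\begin{proposition}
\label{prop:key}
If $w$ has first recoil $k$, then
\[
P(\beta(w))=\wh{P(w)}\qquad\text{and}\qquad Q(\beta(w))=Q(w).
\]
\end{proposition}

\begin{proof}
We use induction on the length of $w$.
We first record what the operation $g\mapsto g^*$ achieves.

\smallskip\noindent
\textbf{Claim.} \emph{Let $g$ be a tame word shorter than $w$, with index $i$, and let $T=P(g)$ and $a=m_i$.
Then $Q(g^*)=Q(g)$.
Inserting $h_i$ into $P(g^*)$ has the same outcome as performing $\Put(a+1,i,k+i)$ in $T$ and continuing from there.}
\smallskip

By~\eqref{eq:row}, inserting $k+i$ into row $a+1$ of $T$ starts with this $\Put$, so it is enough to reach that stage.
If position $h_i+1$ holds a high wire, then $g^*=g$ and $m_{i+1}=a$, and Lemma~\ref{lem:insert}(b) applies.
Otherwise $a\ge1$ and the rectangle of $T$ lies in column $i$ alone.
By induction $P(g^*)=\wh T$ and $Q(g^*)=Q(g)$.
The letter $h_i=\wh h_i-1$ has type $M_i$ for $\wh T$.
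By Lemma~\ref{lem:insert}(a), its insertion restores $T$ and sends $k+i$ from row $a$ to row $a+1$.
This proves the claim.

\smallskip
Write $w=px$.
From now on $h_j,m_j,i,a$ refer to $P=P(p)$, as do $l$ and $R$ when $a\ge1$.
Let $R'$ be the rectangle of $P(w)$, with last row $a'$ and last column $l'$.
By induction and Lemma~\ref{lem:hat}, the word $\tilde p$ is tame, and $\beta(w)$ without its last letter has recording tableau $Q(p)$.
So we need only compare two runs of the insertion algorithm: that of the last letter of $w$, and that of the last letter of $\beta(w)$.
We must show that they have the same terminal box, and that the second result is the first with $1$ added on $R'$.

Consider a stage at which the second tableau is the first with $1$ added on $R'$, and its entries in each column $c$ of $R'$ are at most $k+c$.
We call the runs \emph{matched} at such a stage if both have stopped with the same terminal box, or if both are about to insert the same value $z$ into the same row $b$ and one of the following holds:
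\begin{enumerate}
\item[(i)] $b\ge a'+2$;
\item[(ii)] $z>k+l'$;
\item[(iii)] $b=a'+1$ and $z=k+j$, where $j\geq 2$ and the entry in box $(b,j-1)$ is at least $z$.
\end{enumerate}
Matched runs make identical steps from then on, all outside $R'$.
Indeed, under (i) no entry of $R'$ is examined again.
Under (ii), every value inserted from now on exceeds all entries of $R'$ in both tableaux.
Under (iii), if the entry in box $(b,j-1)$ equals $z$, both runs perform $\Skip(b,j)$.
If it is larger, both select the same column $c<j$, and the entries in box $(b-1,c)$ are either equal or both less than $z$.
So the steps in row $b$ agree, and (i) applies afterward.

It therefore suffices to reach a matched stage.

\smallskip\noindent
\textbf{Case 1: $x$ has type $M_i$.}
Then $x$ is the crossing of $q$ and $s$, so $\beta(w)=p^*h_i$ by (B3).
The rectangle $R'$ consists of the first $a+1$ boxes of column $i$.
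The first run lowers the bound entries of that column and performs $\Put(a+1,i,k+i-1)$.
By the claim, the second amounts to $\Put(a+1,i,k+i)$ in $P$.
The displaced entry, if any, exceeds $k+i=k+l'$.
So the runs are matched.
This case includes words of length one.

\smallskip
In the remaining cases $q$ crosses no low wire at the last letter.
Thus $a'=a\ge1$, the wire $s$ is in position $h_l+1$ at the end of $p$, and $\tilde p=\beta(p)$.
By induction, $P(\tilde p)=\wh P$.

\smallskip\noindent
\textbf{Case 2: $x=h_l$.}
This is a bounce on $s$, so $R'=R$ and (B2) applies.
The letter $x$ has type $S_l$ for $P$, and $x+1$ has type $S_l$ for $\wh P$.
We have $m_l>m_{l+1}$, and column $l$ of $\wh P$ contains $k+l$.
Hence both runs perform $\Skip(m_{l+1}+1,l+1)$.
The entry passed on, if any, is a free entry of column $l+1$, so (ii) holds.

\smallskip\noindent
\textbf{Case 3: $x=h_l+1$.}
Since $w$ is tame, $x$ has type $M_{l+1}$ and $m_{l+1}=a-1$.
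It is a crossing on $s$, so (B3) applies with $r=h_{l+1}$.
The rectangle $R'$ has $a$ rows and columns $i,\dots,l+1$.
Let $y=P(a,l+1)\ge k+l+1$.
The first run lowers the bound entries of column $l+1$ and performs $\Put(a,l+1,k+l)$.
Adding $1$ on $R'$ at this stage gives $\wh P$ with $k+l+1$ written in box $(a,l+1)$.

Suppose $y>k+l+1$.
Then $\wh P$ has index $l+1$ by Lemma~\ref{lem:tame}(c), so $q$ is in position $r$ at the end of $\tilde p$, and $\beta(w)=\tilde p^{\,*}h_{l+1}$.
By the claim applied to $\tilde p$, the second run amounts to $\Put(a,l+1,k+l+1)$ in $\wh P$.
Both runs stop if $y=\infty$, and otherwise (ii) holds.

Suppose $y=k+l+1$.
Then the index of $\wh P$ exceeds $l+1$, so $\beta(w)=\tilde p\,x$.
The letter $x=\wh h_l$ has type $S_l$ for $\wh P$, and the second run performs $\Skip(a,l+1)$.
Both runs now insert $k+l+1$ into row $a+1$, and (iii) holds by~\eqref{eq:row}.

\smallskip
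In the last two cases $x$ does not act on $s$, so $\beta(w)=\tilde p\,x$ by (B1).

\smallskip\noindent
\textbf{Case 4: $x=h_j$ with $i\le j<l$.}
The first run inserts $k+j$ into row $a+1$ of $P$.

If $j=i$, then $q$ crosses the next high wire, and $R'$ is $R$ without column $i$.
The letter $x$ has type $M_i$ for $\wh P$.
So the second run restores column $i$ and also inserts $k+i$ into row $a+1$.
By~\eqref{eq:row} both perform $\Put(a+1,i,k+i)$, after which they are matched.

If $j>i$, then $R'=R$, and $x=\wh h_{j-1}$ has type $S_{j-1}$ for $\wh P$.
Column $j-1$ of $\wh P$ contains $k+j-1$.
So the second run performs $\Skip(a,j)$ and also inserts $k+j$ into row $a+1$.
Now (iii) holds by~\eqref{eq:row}.

\smallskip\noindent
\textbf{Case 5: $x<h_i$ or $x>h_l+1$.}
As Case 1 has been excluded, $q$ does not move and $R'=R$.
The letter $x$ has the same type for $P$ and for $\wh P$.

If $x>h_l+1$, this type is $M_j$ or $S_j$ with $j>l$.
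Lemma~\ref{lem:insert} prescribes the same steps in both tableaux.
Any value then passed on is at least $k+j$, so (ii) holds.

If the type is $M_j$ with $j<i$, or $S_j$ with $j<i-1$, recall that column $j$ contains $k+j$.
Lemma~\ref{lem:insert} again prescribes the same steps in both tableaux.
They lie to the left of $R$, and the last is in a row below row $a$.
So the runs are matched.

There remains type $S_{i-1}$.
The first run performs $\Skip(a+1,i)$.
The second performs $\Skip(a,i)$ and inserts $k+i$ into row $a+1$.
By~\eqref{eq:row} it selects column $i$, where the entry above is $k+i$.
So it too performs $\Skip(a+1,i)$, and the runs are matched.
\end{proof}

The proof also shows that every recursive call in Definition~\ref{def:bump} is made on a word whose first recoil is $k$.

\section{Proof of results}
\label{sec:proofs}

\subsection{The Grassmannian case}

\begin{lemma}
\label{lem:grassmannian}
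If $w$ is Grassmannian, then $Q(w)=\Tab(w)$, and $P(w)$ is determined by $\delta(w)$.
\end{lemma}

\begin{proof}
We may assume $w$ is nonempty, with recoil $k$.
In every prefix of $w$ the high wires end in increasing order.
By Lemma~\ref{lem:tame}(b), the insertion tableau of the prefix has no free entries.
It is therefore determined by the numbers $m_j$, which are its column lengths.

Consider the letter following such a prefix, and apply Lemma~\ref{lem:insert}.
If it has type $M_j$, it acts on wires $k-m_j$ and $k+j$, and its terminal box is $(m_j+1,j)$.
If it has type $S_j$, then $m_j>m_{j+1}$, because it cannot act on two high wires.
It acts on wires $k+1-m_j$ and $k+j$, and its terminal box is $(m_j,j)$.
Both agree with the definition of $\Tab$.
\end{proof}

\subsection{The transition bijection}

\begin{lemma}
\label{lem:transition}
Let $\sigma$ be a permutation other than the identity, and let $U^+(v,r)$ be its set of children.
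Then $P\mapsto\wh P$ is a bijection from increasing tableaux with product $\sigma$ to increasing tableaux with product in $U^+(v,r)$.
\end{lemma}

\begin{proof}
Let $k$ be the first recoil of $\sigma$, and use the notation of Section~\ref{ssec:tame}.
Then $r=h_l+1=\wh h_l$.
In $v$ the low wires are in increasing order and the high wires occupy the positions $\wh h_j$.
After subtracting $k$, their labels read
\[
\pi(1),\dots,\pi(i-1),\ \pi(i+1),\dots,\pi(l),\ 1,\ \pi(l+1),\pi(l+2),\dots.
\]

Let $\delta(P)=\sigma$.
By Lemma~\ref{lem:hat}, the low wires of $\delta(\wh P)$ are placed as in $v$.
To find the order of the high wires we use Lemma~\ref{lem:tame}(b).
Passing to $\wh P$ appends the letter $j$ to $F_j$ for each $i\le j\le l$.
For these $j$, the letters of $F_j$ exceed $j$ by~\eqref{eq:row}.
Letters differing by at least two commute, so the order of the high wires is the product of
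\[
F_1\cdots F_l\cdot i\,(i+1)\cdots l\cdot F_{l+1}F_{l+2}\cdots.
\]
Let $\rho=\delta(F_1\cdots F_l)$.
The letters of $F_{l+1}F_{l+2}\cdots$ exceed $l$, so $\rho(j)=\pi(j)$ for $j\le l$.
In particular $\rho(i)=1$.
After the letters $i,\dots,l$, the first $l-1$ places hold the same labels as in $v$.
The remaining places hold
\[
u=(\rho(l+1),1,\rho(l+2),\dots),\qquad\text{and}\qquad D(u)=(\rho(l+1),\rho(l+2),\dots).
\]
The remaining letters do not move $u_0\ne1$.
By Lemma~\ref{lem:D}(b), they turn $D(u)$ into $(\pi(l+1),\pi(l+2),\dots)$.
Hence $\delta(\wh P)\in U^+(v,r)$ by Lemma~\ref{lem:D}(a).
The map is injective because $R$ depends only on $\sigma$.

Conversely, let $T$ be increasing with $\delta(T)\in U^+(v,r)$.
Then $T$ is tame, its high wires end in the positions $\wh h_j$, and its index exceeds $l$.
By Lemma~\ref{lem:tame}, for $i\le j\le l$ column $j$ of $T$ begins with $h_j+1,\dots,k+j$.
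Subtract $1$ on $R$ and call the result $P$.
It is increasing, because if $i>1$ the first $a$ entries of column $i-1$ are bound and $h_{i-1}<h_i$.
By Lemma~\ref{lem:tame}, $P$ is tame, with the same $h_j$ and the same index as $\sigma$.
Thus $\wh P=T$.
By the first part, $\delta(T)\in U^+(v',r)$, where $v'$ is obtained from $\delta(P)$ by exchanging positions $h_i$ and $r$.
Since $v'(r)=q=v(r)$, Lemma~\ref{lem:D}(a) gives $v'=v$.
So $\delta(P)=\sigma$.
\end{proof}

We recall the Little bump~\cite{Little} in our conventions.
Start with a reduced word and a letter whose deletion leaves a reduced word, and raise that letter by one.
Regard every letter as an exchange of wires.
If the new word is not reduced, the two wires exchanged by the letter just raised are exchanged by exactly one other letter.
Raise that letter, and repeat until the word is reduced.

\begin{proof}[Proof of Theorem~\ref{thm:bump}]
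Bijectivity follows from (H1), (H2), Proposition~\ref{prop:key} and Lemma~\ref{lem:transition}.
Descents are preserved by (H3).

We next show that a succession of bumps, all applied to words with the same first recoil $k$, raises each letter at most once.
These bumps act on the word without its last letter by another such succession.
So by induction on length we need only consider the last letter.
Each bump moves the final position of $q$ from above $r$ to below $r$, by the description of $U^+(v,r)$.
The last letter $x$ is raised only if $x=r-1$, and then $q$ ends in a position at most $x$.
Afterward the last letter is $r$, and $q$ ends in a position greater than $r$.
Later bumps move $q$ further down, so the letter is not raised again.

Finally, let $w=px$ be reduced.
The children of $\sigma=\delta(w)$ have length at least $\ell(\sigma)$, so $\beta(w)$ is reduced.
We show by induction that it is the result of the Little bump begun at the crossing of $q$ and $s$.
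If that crossing lies in $p$, the Little bump stays inside the prefix until the prefix is reduced.
It therefore first turns $p$ into $\beta(p)=\tilde p$.
Rule (B2) does not occur.
Under (B1) and the second alternative of (B3), the word $\tilde p\,x=\beta(w)$ is reduced, so the Little bump stops there.

Under the first alternative of (B3), the Little bump raises $x$ next.
Indeed, either $x$ is its starting letter, or $\tilde p$ ends with a wire larger than $q$ in position $r-1$ and with $q$ in position $r$, so that $\tilde p\,x$ is not reduced.
The raised letter acts on $q$ and the wire below it.
If that wire is high, the word is now $\beta(w)$.
If it is low, it has already crossed $q$ in $\tilde p$.
The Little bump resumes at that crossing, and by induction turns $\tilde p$ into $\beta(\tilde p)$.
Again we reach $\beta(w)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and its corollaries}

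\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a nonempty increasing tableau $P$, let $\mu(P)$ be the maximum of $P(b,j)-j$ over its boxes.
Suppose $w$ has first recoil $k$ and is not Grassmannian.
Then two high wires cross, so $P(w)$ has a free entry and $\mu(P(w))\ge k$.
An entry of column $j$ raised by the bump becomes at most $k+j$.
So the bump keeps the shape, does not increase $\mu$, and increases the sum of the entries.
Hence $\beta^e(w)$ is Grassmannian for some $e$.
For the least such $e$, Proposition~\ref{prop:key} and Lemma~\ref{lem:grassmannian} give
\[
Q(w)=Q(\beta^e(w))=\Tab(\beta^e(w))=\LS(w).
\]

By Proposition~\ref{prop:key} and (H2), the tableau $P(w)$ determines $\delta(w),\delta(\beta(w)),\dots,\delta(\beta^e(w))$.
Conversely, the last of these permutations determines $P(\beta^e(w))$ by Lemma~\ref{lem:grassmannian}, and the earlier ones determine the rectangles that were raised.
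\end{proof}

The \emph{shape} of a leaf of the transition tree is the shape of its unique increasing tableau.
Lemma~\ref{lem:transition} shows that every vertex of the tree is reached by some tableau, so we obtain the following.

\begin{corollary}
\label{cor:leaves}
Iterating $P\mapsto\wh P$ gives a shape-preserving bijection from the increasing tableaux with product $\sigma$ to the leaves of the transition tree of $\sigma$.
\end{corollary}

This identifies Lascoux's rule for the coefficient of $G_\lambda$ in $G_\sigma$ with the rule of~\cite{BKSTY}, term by term.

\begin{proof}[Proof of Theorem~\ref{thm:lam}]
If $\beta^e(w)=\beta^f(w')$, then $Q(w)=Q(w')$ by Proposition~\ref{prop:key}.
For the converse, Theorem~\ref{thm:main} lets us assume that $w$ and $w'$ are Grassmannian.

Let $k$ be the recoil of $w$, so that all entries of $P(w)$ are bound and its index is $1$.
The first bump raises all the columns of greatest length, say columns $1,\dots,l$.
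The index is then $l+1$.
If column $l+1$ is nonempty, the first recoil is still $k$, and the next bump raises all the columns of the same length as column $l+1$.
Continuing, we raise every entry exactly once.
All entries are then bound with respect to $k+1$, so we have reached a Grassmannian word with recoil $k+1$.

We may therefore assume that $w$ and $w'$ have the same recoil.
Their insertion tableaux have the same shape and only bound entries, so they are equal.
Then $w=w'$ by (H1).
\end{proof}

\subsection{General transitions}
\label{ssec:impossible}

\begin{proof}[Proof of Theorem~\ref{thm:impossible}\textup{(a)}]
We may take $N$ to be a positive integer.
Let $e_j=-(4-j)(N+2)$ for $j=1,2,3$, and let $v=\delta(e_1\,e_2\,e_3\,0\,1)$ and $r=1$.
On positions $0,1,2,3$, the permutation $v$ reads $1203$.
We have $U^-(v,r)=\{\sigma\}$ and $U^+(v,r)=\{\tau\}$, where $\sigma$ and $\tau$ read $2103$ and $1302$ on those positions.
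Consider
\[
w=0\,2\,e_1\,0\,1\,e_2\,e_3\in\cH(\tau),\qquad Q(w)=1\,2\,5\,/\,3\,4\,/\,\{6,7\}.
\]
Suppose $w'\in\cH(\sigma)$ has $Q(w')=Q(w)$ and $|w'_t-w_t|\le N$ for all $t$.
The letters of $w'$ lie in $\{e_1,e_2,e_3,0,1\}$.
So $w'$ has $e_1,e_2,e_3$ in the same places as $w$, and its other letters are $0$ or $1$.
The terminal boxes $(1,2)$, $(2,2)$ and $(1,3)$ at times $2$, $4$ and $5$ then force
\[
w'=0\,1\,e_1\,0\,1\,e_2\,e_3.
\]
But $Q(w')=1\,2\,5\,/\,3\,\{4,7\}\,/\,6$, a contradiction.
\end{proof}

The transition just used is the one at the \emph{last} recoil of $\tau$.
So the mirror image of our tree admits no $Q$-preserving bumps that change letters by a bounded amount.

We turn to part (b).
For an integer $z$, let $v_z$ be $v$ with the entries in positions $z$ and $z+1$ exchanged.
We say that the maps $B_{v,r}$ \emph{ignore distant letters} if the following holds for each $w$ in the domain of each $B_{v,r}$, once $|z|$ is sufficiently large.
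Inserting $z$ at some place in $w$ and applying $B_{v_z,r}$ gives the same word as applying $B_{v,r}$ and inserting $z$ at that place.

\begin{proof}[Proof of Theorem~\ref{thm:impossible}\textup{(b)}]
Suppose that $\Phi$ is invariant under every $B_{v,r}$ and equals $Q$ on Grassmannian words.

We first show that $\Phi$ is unchanged when all copies of the smallest letter of a word are decreased by one.
Let $v$ fix every integer up to and including $r$.
Then $\cH(U^-(v,r))$ consists of the words obtained from those in $\cH(v)$ by inserting one or more copies of $r-1$.
By both parts of Lemma~\ref{lem:D}, the set $\cH(U^+(v,r))$ is obtained in the same way with copies of $r$.
So replacing each $r-1$ by $r$ is a bijection $\varphi$ between the two sets.
As $B_{v,r}(w)$ contains no $r-1$, each of its letters is at least the corresponding letter of $\varphi(w)$.
Summing all letters over the finitely many words of a given length shows that $B_{v,r}=\varphi$.
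This proves the assertion.
Symmetrically, $\Phi$ is unchanged when all copies of the largest letter are increased by one.

Next take $(v,r)=(1342,2)$ and $(v,r)=(1423,3)$.
The sets $U^-$ are $\{3142\}$ and $\{2413\}$, and both sets $U^+$ are $\{1432\}$.
Each of these three permutations has just one word of length four with descent set $\{1,3\}$, namely $2131$, $3132$ and $3232$ respectively.
So the words $2131$ and $3132$ are both sent to $3232$.
In the same way, $3242$ and $4243$ are both sent to $4343$.
Insert a very large letter in the fourth place of the words of the first triple, and a very small letter in the second place of the words of the second.
Using the previous paragraph to move that letter back, we obtain
\begin{equation}
\label{eq:collision}
\Phi(21341)=\Phi(31342),\qquad \Phi(41243)=\Phi(31242).
\end{equation}

The word $21341$ is Grassmannian, with recording tableau $T=1\,3\,4\,/\,\{2,5\}$.
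To evaluate $\Phi$ on any word, we may follow the maps $B_{v,r}$ down the transition tree until the word is Grassmannian.

The word $41243$ has product $23514$.
In any word with this product the $1$'s precede the $2$'s, and the $2$'s and $4$'s precede the $3$'s.
So the only increasing tableau with this product is $123/4$.
By Corollary~\ref{cor:leaves}, the tree has a single leaf, of shape $(3,1)$.
By (H3), the only recording tableau of that shape for a word of length five with descent set $\{1,4\}$ is $T$.
Hence $\Phi(41243)=T$, and~\eqref{eq:collision} gives
\[
\Phi(31342)=\Phi(31242)=T.
\]

The words $31342$ and $31242$ both have product $24153$.
In any word with this product the $1$'s and $3$'s precede the $2$'s, and the $3$'s precede the $4$'s.
So its increasing tableaux are $124/3$, $12/34$ and $124/34$, and its tree has exactly one leaf of shape $(3,1)$.
Both words must arrive at that leaf with recording tableau $T$.
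By Lemma~\ref{lem:grassmannian} and (H1), they arrive at the same word.
They have followed the same path, so this contradicts the injectivity of the maps $B_{v,r}$.
\end{proof}

\end{document}
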